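\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\x}{\mathbf{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\calclayout

\begin{document}

\title{Integral points on twists of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the curves $y^4=x^3-D^2x$, with $D\leq N$ positive and squarefree, have in total $(c+o(1))N^{1/2}$ non-trivial integral points, for an explicit constant $c$. These correspond to the integral points on the congruent number curves whose $y$-coordinate is a square up to sign. We also obtain an asymptotic formula, with a power saving, for the number of integral points on the twists $Dy^m=f(x)$, where $f$ is any separable polynomial of degree $n\geq 2$ and $m\geq 5n+11$. This proves the analogue for these twists of a conjecture of Granville. The results are unconditional and place no restriction on the heights of the points. They rest on a gap principle for points that lie on different twists.
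\end{abstract}

\maketitle

\section{Introduction}
Let $f\in\Z[x]$ be a monic separable cubic, and let $\D_N$ be the set of squarefree positive integers up to $N$. For $D\in\D_N$ consider the quadratic twist
\[\E_D:y^2=D^3f(x/D).\]
Call an integral point \emph{non-trivial} if $y\neq0$. For the congruent number curves, where $f=x^3-x$, Chan~\cite{Chan} bounded the average number of non-trivial integral points by $2$, and predicted that their total number over $\D_N$ is of size about $N^{1/2}$. Browning and Chan~\cite{BC} expect that, for every $f$, the number of twists with such a point is asymptotic to a multiple of $N^{1/2}$. The upper bounds in~\cite{ChanAv,BC} save a small power of $\log N$ over $N$; see also Choi~\cite{Choi}.

Earlier, Granville~\cite{Granville} had conjectured that if $f$ is separable of degree $n\geq 3$, then the number of squarefree $|D|\leq N$ for which $Dy^2=f(x)$ has a non-trivial integral point is asymptotic to a multiple of $N^{1/n}$. He obtained results in this direction, and for the curves $Dy^m=f(x)$ in~\cite[\S11]{Granville}, by assuming the $abc$ conjecture.

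A common obstacle in these problems is that linear forms in logarithms give only $\log|x|\leq N^{O(1)}$. The usual gap principles leave few large points on each curve, but they allow every curve to have one, and this would overwhelm the main term. For the same reason, the recent count of elliptic curves by discriminant due to Chan and Koymans~\cite{CK} requires either a form of Hall's conjecture or a restriction on the height.

We remove this obstacle for twists of higher order. Our first result concerns the genus $3$ double covers
\[\CC_D:y^4=D^3f(x/D)\]
of the curves $\E_D$. Write $\CC_D^*(\Z)$ for the set of non-trivial integral points. Its size is the number of $(x,y)\in\E_D(\Z)$ for which $|y|$ is a non-zero square.

\begin{theorem}\label{thm:quartic}
Let $f=(x-e_1)(x-e_2)(x-e_3)$ with distinct integers $e_1,e_2,e_3$. There is a constant $c_f>0$ such that
\[\sum_{D\in\D_N}\#\CC_D^*(\Z)\sim c_fN^{1/2}\qquad\text{as }N\to\infty.\]
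For $f=x^3-x$ we have
\[c_f=\frac72\int_0^1\frac{dt}{\sqrt{1-t^4}}\ \prod_{p>2}\left(1-\frac{2}{p^2}+\frac1{p^3}\right).\]
\end{theorem}

When the order of the twist is larger we can treat every polynomial. Let $\varrho(q)$ be the number of roots of $f$ modulo $q$, and call a non-zero integer \emph{$m$-free} if it is not divisible by the $m$th power of a prime.

\begin{theorem}\label{thm:general}
Let $f\in\Z[x]$ be separable of degree $n\geq2$ with leading coefficient $f_0$, and let $m\geq 5n+11$. The number of $(D,x,y)\in\Z^3$ satisfying
\begin{equation}\label{eq:super}
Dy^m=f(x),\qquad y\geq1,\qquad |D|\leq N,\qquad D\text{ is $m$-free},
\end{equation}
is $c_{f,m}N^{1/n}+O(N^{1/n-1/n^2+\epsilon})$, where
\[c_{f,m}=\frac{2}{|f_0|^{1/n}}\prod_p\Big(1+(1-p^{-m/n})\sum_{j\geq1}\frac{\varrho(p^{mj})}{p^{mj(1-1/n)}}\Big).\]
\end{theorem}

From this we deduce the analogue of Granville's conjecture.

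\begin{theorem}\label{thm:twists}
Under the same assumptions, the number of $D$ for which~\eqref{eq:super} has a solution is asymptotic to $c_{f,m}N^{1/n}/w_f$. Here $w_f=2$ if $f(q-x)=f(x)$ identically for some $q\in\Z$, and $w_f=1$ otherwise.
\end{theorem}

We do not prove the conjectures for quadratic twists themselves. Our method compares two linear factors of $f$, and when $m=2$ this leads to a Pell equation, which does have large solutions.

We now outline the proofs. A large point gives a quadruple $(a,b,u,v)$ in which $a,b$ are bounded by a power of $N$ and $au^m/bv^m$ is very close to $1$. We group together the points, on all of the twists, that have nearly the same value of $a/b$. For each group we construct a polynomial that is very small near its points. The estimate used here is that of Heath-Brown's approximate determinant method~\cite{HBsq}, which builds on Bombieri and Pila~\cite{BP} and was applied to binomial equations by Reuss~\cite{Reuss} and by Dietmann and Marmon~\cite{DM}. Those works treat variables of polynomial size, with polynomials of bounded degree. Our polynomial may have degree as large as a power of $N$, so its vanishing alone says little.

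To get around this, we pass to an irreducible factor that is still small, as in a lemma of Gelfond~\cite{Gelfond}. We then differentiate along the curves on which $au^m/bv^m$ is constant. The cost of a derivative is a fixed power of $N$, however large $u$ and $v$ are. The factor therefore vanishes at each point to an order proportional to its degree, and B\'ezout's theorem leaves $O(1)$ points. This step is in the spirit of Bombieri's equivariant Thue--Siegel principle~\cite{Bombieri}, with the neighbouring twists taking the place of an anchor approximation.

The gap principle is proved in Section~\ref{sec:gap}. It has an exceptional case, in which the factor has bounded degree, and we handle this in Section~\ref{sec:curves}. We bound the number of large points in Section~\ref{sec:large} and count the remaining points in Section~\ref{sec:count}.

Throughout, $N$ is sufficiently large, and implied constants may depend on $f$, $m$ and $\epsilon$. We use the standard bound $\varrho(q)\ll q^\epsilon$, valid for separable $f$.

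\section{Repulsion between points on different twists}\label{sec:gap}
Fix a number field $K$, an integer $m\geq 2$ and positive real numbers $\alpha,\beta_0,\kappa,\nu$. For a quadruple $\x=(a,b,u,v)$ of non-zero elements of $\OO_K$, put
\[s=\frac ab,\qquad t=\frac uv,\qquad \rho=st^m.\]
Let $\beta\geq\beta_0$. We call a set $\XX$ of such quadruples a \emph{cluster} if it has an element $\x_0=(a_0,b_0,u_0,v_0)$ such that the following hold for every $\x\in\XX$ and every embedding $\sigma:K\hookrightarrow\C$.
\begin{enumerate}
\item[(C1)] $|\sigma(a_0b_0)|\ll N^{2\alpha}$ and $|\sigma(u_0v_0)|\ll N^{2\beta}$.
\item[(C2)] $|\sigma a|\ll|\sigma a_0|$ and $|\sigma v|\ll|\sigma v_0|$.
\item[(C3)] There are complex numbers $w,z\ll1$ with
\[\sigma(s_0/s)=(1+N^{-\nu}w)^m,\qquad \sigma(t/t_0)=(1+N^{-\nu}w)(1+N^{-\kappa\beta}z).\]
\end{enumerate}
Taking principal $m$th roots, we see that (C3) holds whenever
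\begin{equation}\label{eq:C3}
\sigma(s/s_0)=1+O(N^{-\nu}),\quad \sigma(\rho/\rho_0)=1+O(N^{-\kappa\beta}),\quad |\arg\sigma(t/t_0)|\leq\frac1m.
\end{equation}
In this section the implied constants, and the threshold for $N$, may depend on the fixed data and on the constants in (C1)--(C3). They do not depend on $\beta$.

A \emph{form of bidegree $(k,l)$} is a polynomial that is homogeneous of degree $k$ in $a,b$ and of degree $l$ in $u,v$.

\begin{theorem}[gap principle]\label{thm:gap}
Fix $\gamma>0$ and suppose that
\begin{equation}\label{eq:cond}
2\kappa\nu>9\alpha(1+\gamma)^2.
\end{equation}
Then for any cluster $\XX$, at least one of the following holds.
\begin{enumerate}
\item The function $\rho$ takes $O(1)$ values on $\XX$.
\item Some form $Q$, irreducible over $K$ and of bidegree $(k,l)$ with
\[k\alpha+l\beta<\nu/\gamma,\]
vanishes on $\XX$. If $K=\Q$, we may take $Q$ to have coprime integer coefficients of size $N^{O(1)}$.
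\end{enumerate}
\end{theorem}

\subsection{The auxiliary polynomial}
For a form $P$ over $K$ of bidegree $(k,l)$, define
\begin{multline*}
\Phi_\sigma P(w,z)\coloneqq(\sigma P)\big(\sigma a_0,\ (1+N^{-\nu}w)^m\sigma b_0,\\
(1+N^{-\nu}w)(1+N^{-\kappa\beta}z)\sigma u_0,\ \sigma v_0\big).
\end{multline*}
This has degree at most $mk+l$ in $w$ and at most $l$ in $z$. If $\x\in\XX$ and $w,z$ are as in (C3), then
\begin{equation}\label{eq:value}
\sigma(P(\x))=\sigma(a/a_0)^k\,\sigma(v/v_0)^l\,\Phi_\sigma P(w,z).
\end{equation}
There are $R=(k+1)(l+1)$ monomials $a^{k-i}b^iu^jv^{l-j}$. Their images under $\Phi_\sigma$ are linearly independent, since the pairs $(mi+j,j)$ are distinct. The coefficient of $w^pz^q$ in such an image is
\[\sigma(a_0^{k-i}b_0^iu_0^jv_0^{l-j})\binom{mi+j}{p}\binom jqN^{-p\nu-q\kappa\beta}.\]
Let $\mathcal M_\sigma$ be the matrix of these coefficients, with rows indexed by $(p,q)$. The product of all the monomials is $(ab)^{Rk/2}(uv)^{Rl/2}$. By (C1), the $R\times R$ minor of $\mathcal M_\sigma$ with row set $I$ therefore has absolute value at most
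\begin{equation}\label{eq:minor}
e^{O(R(k+l))}N^{R(k\alpha+l\beta)-S(I)},\qquad S(I)\coloneqq\sum_{(p,q)\in I}(p\nu+q\kappa\beta).
\end{equation}

By comparison with the area of a triangle, at most $(T+\nu+\kappa\beta)^2/(2\nu\kappa\beta)$ pairs $(p,q)$ satisfy $p\nu+q\kappa\beta\leq T$. The $i$th smallest value of $p\nu+q\kappa\beta$ is thus at least $\sqrt{2i\nu\kappa\beta}-\nu-\kappa\beta$, and
\[S(I)/R\geq\tfrac23\sqrt{2R\nu\kappa\beta}-\nu-\kappa\beta.\]
Define $\gamma_2$ by $2\kappa\nu=9\alpha(1+\gamma_2)^2$, and fix $\gamma_1$ with $\gamma<\gamma_1<\gamma_2$. Let $L$ be a large fixed integer, and take $l=L$ and $k=\lfloor L\beta/\alpha\rfloor$. Then $R\geq L^2\beta/\alpha$, so
\[S(I)/R\geq2L\beta(1+\gamma_2)-\nu-\kappa\beta,\qquad k\alpha+l\beta\leq2L\beta.\]
There are $e^{O(R(k+l))}$ minors, so the Cauchy--Binet formula gives
\[\det(\mathcal M_\sigma^*\mathcal M_\sigma)^{1/(2R)}\leq e^{O(k+l)}N^{-2\gamma_2L\beta+\nu+\kappa\beta}.\]

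Let $\|\cdot\|$ denote the Euclidean norm of the vector of coefficients. Apply Minkowski's theorem to the lattice $\OO_K^R$ in $(K\otimes\R)^R$ and a product of balls for the norms $\|\Phi_\sigma P\|$. We obtain a form $P\neq0$ over $\OO_K$ for which every $\|\Phi_\sigma P\|$ is at most $O(\sqrt R)$ times the last bound. Since $\beta\geq\beta_0$, on choosing $L$ and then $N$ large enough we have
\begin{equation}\label{eq:smallP}
\|\Phi_\sigma P\|\leq N^{-2\gamma_1L\beta}\leq N^{-\gamma_1(k\alpha+l\beta)}\qquad\text{for all }\sigma.
\end{equation}

\subsection{A small irreducible factor}
Write $\mathrm M$ for the Mahler measure. It is multiplicative and is at most $\|\cdot\|$. Also, a polynomial $G$ with partial degrees $d_1,d_2$ has all coefficients at most $2^{d_1+d_2}\mathrm M(G)$ in absolute value; see~\cite[Section~1.6]{BG}. For a non-zero form $Q$ over $K$, let $\mathfrak c_Q$ be the fractional ideal generated by its coefficients, and set
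\[\HH(Q)\coloneqq\Big(\Nm(\mathfrak c_Q)^{-1}\prod_\sigma\mathrm M(\Phi_\sigma Q)\Big)^{1/[K:\Q]}.\]
By Gauss's lemma $\HH$ is multiplicative, and it equals $1$ on $K^*$. From~\eqref{eq:smallP} we have $\HH(P)\leq N^{-\gamma_1(k\alpha+l\beta)}$. Bidegrees add under multiplication, so some irreducible factor $Q$ of $P$ satisfies the same inequality with its own bidegree. From now on let $(k,l)$ denote the bidegree of $Q$. Then
\begin{equation}\label{eq:smallQ}
\HH(Q)\leq N^{-\gamma_1(k\alpha+l\beta)},\qquad l\leq L.
\end{equation}

\subsection{Obtaining the bound}
Consider the derivation
\[\partial\coloneqq mb\frac{\partial}{\partial b}+u\frac{\partial}{\partial u},\]
which annihilates $\rho$. Each monomial is an eigenvector of $\partial$, with an integer eigenvalue between $0$ and $mk+l$. Hence $Q_j\coloneqq\binom{\partial}{j}Q$ has coefficients in $\mathfrak c_Q$, and it is zero for $j>mk+l$. Checking on monomials gives
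\[\Phi_\sigma Q_j=N^{j\nu}(1+N^{-\nu}w)^j\frac1{j!}\frac{\partial^j}{\partial w^j}\Phi_\sigma Q.\]
By~\eqref{eq:value}, (C2) and (C3), every $\x\in\XX$ satisfies
\[|\sigma(Q_j(\x))|\leq e^{O(k+l)}N^{j\nu}\,\mathrm M(\Phi_\sigma Q).\]
If $Q_j(\x)\neq0$, then its norm has absolute value at least $\Nm(\mathfrak c_Q)$, and so $1\leq e^{O(k+l)}N^{j\nu}\HH(Q)$. Since $k+l\ll k\alpha+l\beta$ and $\gamma<\gamma_1$, comparison with~\eqref{eq:smallQ} shows that
\begin{equation}\label{eq:vanish}
Q_j(\x)=0\quad\text{for all }\x\in\XX\text{ and }0\leq j\leq\tau\coloneqq\lfloor\gamma(k\alpha+l\beta)/\nu\rfloor.
\end{equation}

Suppose that $\tau=0$. Then we are in case (2), and $k$, $l$ and $l\beta$ are bounded. If $K=\Q$ and $Q$ has coprime integer coefficients, then~\eqref{eq:smallQ} shows that $\Phi_\sigma Q$ has bounded coefficients. Rewrite it as a polynomial in $1+N^{-\nu}w$ and $1+N^{-\kappa\beta}z$. The new coefficients have size $N^{O(1)}$, and they are the coefficients of $Q$ multiplied by non-zero integers. This proves the last assertion of (2).

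Suppose that $\tau\geq1$. If $\partial Q=cQ$ for a constant $c$, then all monomials $a^{k-i}b^iu^jv^{l-j}$ of $Q$ have $mi+j=c$. So $Q$ is a monomial times a polynomial in $\rho$ of degree at most $l$, and $\rho$ takes at most $L$ values on $\XX$.

Otherwise $Q$ and $\partial Q$ are coprime, and their intersection number on $\PP^1\times\PP^1$ is $2kl$. Fix an embedding $\sigma$. Near the image of any $\x\in\XX$, the functions $w,z$ are local coordinates. By~\eqref{eq:vanish}, the restrictions of $Q$ and $\partial Q$ to the curve through this point on which $z$ is constant both vanish to order at least $\tau$. The local intersection number is therefore at least $\tau$. Since $\tau\geq\gamma k\alpha/(2\nu)$, the number of pairs $(s,t)$ arising from $\XX$ is at most
\[\frac{2kl}{\tau}\leq\frac{4L\nu}{\gamma\alpha}.\]
This completes the proof of Theorem~\ref{thm:gap}.

\section{Points on curves of bounded degree}\label{sec:curves}
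The two lemmas of this section are needed only for Theorem~\ref{thm:quartic}. We take
\begin{equation}\label{eq:params}
K=\Q,\quad m=4,\quad\alpha=\tfrac13,\quad\beta_0=\tfrac15,\quad\nu=\tfrac25,\quad\kappa=4-10^{-6}.
\end{equation}
Let $Q$ be a form that is irreducible over $\Q$, has bounded bidegree $(k,l)$, and has coprime integer coefficients of size $N^{O(1)}$.

\subsection{Degree at least two in $u,v$}
We combine~\eqref{eq:minor} with the $p$-adic determinant method of~\cite{HB}.

\begin{lemma}\label{lemma:two}
Suppose $l\geq2$ and $\beta\leq40$. If $Q$ vanishes on a cluster $\XX$, then $\rho$ takes $O(N^{1/12})$ values on $\XX$.
\end{lemma}
\begin{proof}
By B\'ezout's theorem, $\partial Q/\partial u$ vanishes at $O(1)$ of the pairs $(s,t)$, and we discard these. For every other $\x\in\XX$, the integer $bv\,(\partial Q/\partial u)(\x)$ is non-zero and of size $N^{O(1)}$. So there is a set of $O(1)$ primes in $(N^{1/12},2N^{1/12}]$ such that each of these integers is coprime to one of them, say $p$. Then $(s,t)$ reduces to one of $O(p)$ smooth points of the curve $Q(s,1,t,1)=0$ over $\mathbb F_p$. It suffices to show that $O(1)$ pairs $(s,t)$ reduce to any given one.

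Let $r=\lceil10\beta\rceil$, so that $2\leq r\leq400$. Take $2r$ quadruples with the given reduction, and let $\Delta$ be the determinant formed by evaluating at them the $2r$ monomials of bidegree $(r-1,1)$. By Hensel's lemma, on this residue disc $s$ and $t$ are power series over $\Z_p$ in a parameter that takes values in $p\Z_p$. Expanding in this parameter shows that $p^{r(2r-1)}\mid\Delta$.

By~\eqref{eq:value} and the Cauchy--Binet formula, $|\Delta|$ is at most a constant times the largest $2r\times 2r$ minor of $\mathcal M_\sigma$ in bidegree $(r-1,1)$. Suppose that $I$ has $r+j$ rows with $q=0$ and $r-j$ rows with $q=1$. Then
\[
\begin{split}
S(I)&\geq\frac25\left(\binom{r+j}2+\binom{r-j}2\right)+(r-j)\kappa\beta\\
&\geq\frac25(r^2-r+j^2)+4(r-j)\beta-\frac1{20}\\
&\geq\frac25(r^2-r)+4r\beta-10\beta^2-\frac1{20}.
\end{split}
\]
Now $10\beta^2-2r\beta=\frac1{10}((10\beta-r)^2-r^2)\leq\frac1{10}(1-r^2)$. Hence~\eqref{eq:minor} gives $\Delta\ll N^\lambda$, where
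\[\lambda=\frac4{15}(r^2-r)+\frac{1-r^2}{10}+\frac1{20}=\frac{r(2r-1)}{12}-\frac{11r-9}{60}.\]
Therefore $\Delta=0$. It follows that some non-zero form of bidegree $(r-1,1)$ vanishes at all the quadruples with the given reduction. This form is coprime to $Q$ because $l\geq2$, and B\'ezout's theorem finishes the proof.
\end{proof}

\subsection{Degree one in $u,v$}
In this case $\rho$ is a rational function of $s$ on the curve. As in the proof of the $abc$ theorem for polynomials, we use the fact that its logarithmic derivative has a small denominator.

\begin{lemma}\label{lemma:one}
Suppose $l=1$ and $k\geq1$. Let $A^2=A_1A_2$, and let $Z$ be sufficiently large. The number of zeros of $Q$ in positive integers with
\begin{gather*}
\gcd(a,b)=\gcd(u,v)=1,\qquad a\asymp A_1,\qquad b\asymp A_2,\\
uv\ll U^2,\qquad\rho=1+O(1/Z)
\end{gather*}
is $\ll N^\epsilon(1+A^2U^2/Z)$.
\end{lemma}
\begin{proof}
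Write $Q=vP_1(a,b)-uP_2(a,b)$, where $P_1,P_2$ are coprime binary forms. At each zero we have $(P_1(a,b),P_2(a,b))=e(u,v)$, where $e$ divides the resultant of $P_1$ and $P_2$. There are $O(N^\epsilon)$ choices of $e$, and we fix one.

We claim that $(a,b)$ lies in one of $O(N^\epsilon)$ lattices $\Lambda\subseteq\Z^2$, with respect to a basis of which $P_1/e$ and $P_2/e$ have integer coefficients (compare~\cite{Stewart}). Let $p^j\,\|\,e$. A primitive vector of $\Z_p^2$ is a unit multiple of $(x,1)$ or $(1,x)$ with $x\in\Z_p$, and the two cases are symmetric. The set of $x\in\C_p$ with $|x|_p\leq1$ and $|P_i(x,1)|_p\leq p^{-j}$ for $i=1,2$ is a union of $O(1)$ closed discs. If such a disc meets $\Z_p$, it does so in a set $x_0+p^h\Z_p$, and it contains the disc in $\C_p$ of radius $p^{-h}$ about $x_0$. The supremum norm on the unit disc is the Gauss norm, so $p^j$ divides all coefficients of $P_i(x_0+p^hx,1)$. The $\Z_p$-lattice spanned by $(x_0,1)$ and $(p^h,0)$ thus has the required property. There are $O(1)$ choices for each $p\mid e$, and the claim follows from the Chinese remainder theorem.

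Fix $\Lambda$, with determinant $\Delta$ and coordinates $\xi_1,\xi_2$. On the curve we have $\rho=aP_1^4/(bP_2^4)$. This is not constant, since its order at $a=0$ is $1$ modulo $4$. The differential form $e^{-2}abP_1P_2\,d\log\rho$ has coefficients in $\Z[\xi_1,\xi_2]$ and annihilates the Euler vector field. Hence, for some $\Theta\in\Z[\xi_1,\xi_2]$,
\begin{align*}
e^{-2}abP_1P_2\,d\log\rho&=\Theta\cdot(\xi_1\,d\xi_2-\xi_2\,d\xi_1),\\
ab\,d\log s&=\pm\Delta\cdot(\xi_1\,d\xi_2-\xi_2\,d\xi_1).
\end{align*}
So at each of our points the rational function $\phi(s)=d\log\rho/d\log s$ is an integer multiple of $1/(\Delta uv)$.

After removing $O(1)$ values of $s$, we may divide $(0,\infty)$ into $O(1)$ intervals on which $\phi$ is finite, non-zero and monotone. Between any two of our points $s,s'$ in the same interval we then have $|\phi|\gg1/(\Delta U^2)$. Since $\log\rho\ll1/Z$ at both points, $|\log(s/s')|\ll\Delta U^2/Z$. On the other hand, distinct points satisfy $|ab'-a'b|\geq\Delta$, so $|\log(s/s')|\gg\Delta/A^2$. Each interval therefore contains $O(1+A^2U^2/Z)$ points.
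\end{proof}

\section{Bounding the number of large points}\label{sec:large}
We use two known results.

\begin{theorem}[{\cite[Theorem~2.1]{BEG}}]\label{thm:BEG}
Let $m\geq3$ and $n\geq2$. There is a constant $C=C(m,n)$ with the following property. Suppose $G\in\Z[x]$ is separable of degree $n$, that $D$ is a non-zero integer, and that $D$ and the coefficients of $G$ are at most $B\geq2$ in absolute value. Then every integer solution of $Dy^m=G(x)$ has $|x|\leq\exp(B^C)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3]{HB}}]\label{thm:HB}
An irreducible projective plane curve of degree $n$ over $\Q$ has $O_{n,\epsilon}(B^{2/n+\epsilon})$ rational points of height at most $B$.
\end{theorem}

\subsection{The curves $\CC_D$}
Let $f$ be as in Theorem~\ref{thm:quartic}, and put $L_i=X-e_id$ and $F=L_1L_2L_3$. Given $(x,y)\in\CC_D^*(\Z)$, write $g=\gcd(x,D)$, $x=gX$ and $D=gd$. Then $y^4=g^3F$. As $g$ is squarefree, $|y|=gY$ for some integer $Y\geq1$. We have
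\begin{equation}\label{eq:descent}
\begin{gathered}
F(X,d)=gY^4,\qquad\gcd(X,d)=1,\qquad gd\leq N,\\
g\text{ and }d\text{ positive and squarefree}.
\end{gathered}
\end{equation}
Conversely~\eqref{eq:descent} implies that $\gcd(F,d)=1$, so $gd\in\D_N$. The sum in Theorem~\ref{thm:quartic} is therefore twice the number of solutions of~\eqref{eq:descent} with $Y\geq 1$. A solution is determined by $X/d$. Fix $\eta=10^{-8}$.

\begin{lemma}\label{lemma:large4}
The number of solutions of~\eqref{eq:descent} with $Y>N^{1/2-\eta}$ is $O(N^{1/2-\eta/4})$.
\end{lemma}
\begin{proof}
Write $L_i=a_iu_i^4$, where $a_i$ is $4$-free and $u_i\geq1$. Since $\gcd(L_i,L_j)$ divides $e_i-e_j$, we have $|a_1a_2a_3|\asymp g$.

Suppose first that $|X|\leq N^\eta d$. Then $gY^4\ll N^{3\eta}(N/g)^3$, so $g\ll N^{1/4+2\eta}$. This leaves $O(N^{1/4+3\eta})$ triples $(a_1,a_2,a_3)$. For each of them, $X/d$ is determined by a point of height $O(N^{(1+\eta)/4})$ on the smooth quartic
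\[(e_2-e_3)a_1u_1^4+(e_3-e_1)a_2u_2^4+(e_1-e_2)a_3u_3^4=0.\]
By Theorem~\ref{thm:HB}, this case contributes $O(N^{3/8+4\eta})$.

Now suppose that $|X|>N^\eta d$. Then $X>0$ and each $L_i\asymp X$. Let $a_i,a_j$ be the two smallest of $a_1,a_2,a_3$. Let $(a,b)$ and $(u,v)$ be the pairs obtained from $(a_i,a_j)$ and $(u_i,u_j)$ by removing their greatest common divisors, which are bounded. Then $\rho=L_i/L_j=1+O(d/X)$, and for given $i,j$ the value of $\rho$ determines the solution.

Divide the solutions into classes by fixing $i,j$, dyadic ranges for $a$, $b$ and $d$, and a range $((1-\eta^2)\lambda,\lambda]$ for $\log X$. By Theorem~\ref{thm:BEG} applied to $\CC_D$, there are $O((\log N)^4)$ classes. It suffices to bound each class by $O(N^{1/2-\eta/3})$.

In a given class, say $a\asymp A_1$ and $b\asymp A_2$. Let $X_0$ be the largest value of $X$, and let $Z>N^\eta$ be the smallest value of $X/d$. Put $A=(A_1A_2)^{1/2}$ and $U=(X_0/A)^{1/4}$. We have $u\ll(X_0/A_1)^{1/4}$ and $v\ll(X_0/A_2)^{1/4}$, and these two bounds have product $U^2$. The solution with $X/d=Z$ has $X\leq NZ\leq Z^{2/\eta}$, so $X_0\leq X^{1+2\eta^2}\leq dZ^{1+4\eta}$. Since $A^3d\ll gd\leq N$, we obtain
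\begin{equation}\label{eq:sizes}
A\ll N^{1/3},\qquad(AU)^4=A^3X_0\ll NZ^{1+4\eta}.
\end{equation}

Distinct values of $s$ satisfy $|s/s'-1|\gg A^{-2}$, and distinct values of $t$ satisfy $|t/t'-1|\gg U^{-2}$. Hence the class contains
\begin{equation}\label{eq:fixed}
\begin{split}
&O(1+U^2/Z)\text{ solutions with a given }s,\\
&O(1+A^2/Z)\text{ solutions with a given }t.
\end{split}
\end{equation}
Its size is therefore $\ll\min\{A,U\}^2+A^2U^2/Z$. By~\eqref{eq:sizes}, the second term is $\ll N^{1/2}Z^{-1/2+2\eta}\leq N^{1/2-\eta/3}$. So we may assume that $A,U\geq N^{1/4-\eta}$.

Write $U=N^\beta$, so that $\beta\geq\frac15$, and take the parameters~\eqref{eq:params}. By~\eqref{eq:sizes} we have $Z^{1+4\eta}\gg N^{4\beta-4\eta}$, which gives $Z\gg N^{\kappa\beta}$. Divide the range of $\log s$ into $O(N^{2/5})$ intervals of length $N^{-2/5}$. By~\eqref{eq:C3}, the solutions in one interval form a cluster, with $\x_0$ coming from a solution with largest $X$. We claim that each cluster contains $O(N^{1/12})$ solutions. This suffices, because $\frac25+\frac1{12}=\frac{29}{60}$.

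Condition~\eqref{eq:cond} holds with $\gamma=\frac1{100}$. By Theorem~\ref{thm:gap}, we may assume that the cluster lies on an irreducible form $Q$ with $k/3+l\beta<40$ and coefficients of size $N^{O(1)}$. If $l=0$, then $s$ takes $O(1)$ values, and~\eqref{eq:fixed} gives $O(1)$ solutions. Otherwise $\beta<40$. If $l\geq2$, the claim is Lemma~\ref{lemma:two}. If $l=1$, note that $Z\leq X_0\ll N^{161}$ and $(AU)^2\geq N^{1-4\eta}$, so~\eqref{eq:sizes} gives
\[A^2U^2/Z\ll(NZ)^{4\eta}\ll N^{648\eta}.\]
The claim then follows from Lemma~\ref{lemma:one} when $k\geq1$, and from~\eqref{eq:fixed} when $k=0$.
\end{proof}

\subsection{The curves $Dy^m=f(x)$}
Let $f$ and $m$ be as in Theorem~\ref{thm:general}. For an integer $x$ with $f(x)\neq0$, write $f(x)=D(x)y(x)^m$, where $D(x)$ is $m$-free and $y(x)\geq1$. Set $W=N^{1/(2n)}$.

\begin{lemma}\label{lemma:largem}
The number of $x$ with $|D(x)|\leq N$ and $y(x)>W$ is $O(N^{1/n-1/n^2+\epsilon})$.
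\end{lemma}
\begin{proof}
Let $\OO$ be the maximal order of $\mathcal A=\Q[\theta]/(f(\theta))$, which is a product of number fields. Let $K$ be the splitting field of $f$. For $\xi\in\mathcal A$, write $\xi_1,\dots,\xi_n$ for its images under the homomorphisms $\mathcal A\to K$. Note that $|x|\gg W^{m/n}$, so every complex conjugate of $x-\theta_i$ has absolute value $\asymp|x|$.

Factor the ideal $f_0(x-\theta)\OO$ as $\mathfrak d\mathfrak y^m$, where $\mathfrak d$ is not divisible by the $m$th power of a prime ideal. If $p$ divides neither $f_0$ nor the discriminant of $f$, then $(\OO\otimes\Z_p)/(x-\theta)\cong\Z_p/(f(x))$. The $p$-part of our ideal is then a power of a single prime of norm $p$, so $\ord_p\Nm\mathfrak d=\ord_pD(x)$. At the remaining primes both valuations are bounded. Thus $\Nm\mathfrak d\asymp|D(x)|$ and $\Nm\mathfrak y\asymp y(x)$.

Multiply $\mathfrak y$ by an integral ideal from a fixed finite set to make it principal, and use Dirichlet's unit theorem to choose a generator $\xi$. For a fixed integer $c\neq0$ we obtain
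\[c(x-\theta)=\delta\xi^m,\qquad\delta,\xi\in\OO,\]
where, for each $i$, all conjugates of $\xi_i$ have comparable absolute values. The same then holds for $\delta_i$. Let $A_i\geq1$ be a power of $2$ comparable to the conjugates of $\delta_i$, chosen to be the same for indices belonging to the same factor of $\mathcal A$. Then
\[\prod_iA_i\ll N,\qquad\prod_i(|x|/A_i)^{1/m}\gg W.\]
Fix the $A_i$, which can be done in $O((\log N)^n)$ ways, and relabel so that $A_1,A_2$ are the two smallest. Take $\x=(\delta_1,\delta_2,\xi_1,\xi_2)$. Then $\rho=(x-\theta_1)/(x-\theta_2)$ determines $x$, and all its conjugates are $1+O(1/|x|)$. Put
\[\alpha=\gamma=\frac1n,\qquad\nu=\frac1{n^2},\qquad\beta_0=\frac{9}{20n^2},\qquad\kappa=m-\frac12.\]
Condition~\eqref{eq:cond} reads $\kappa>9(n+1)^2/(2n)$, which holds since $m\geq5n+11$.

We subdivide the integers $x$ in three ways. First, fix a range $((1-\frac1{2m})\lambda,\lambda]$ for $\log|x|$. By Theorem~\ref{thm:BEG} there are $O(\log N)$ choices. Second, confine the argument of each conjugate of $t$ to an arc of length $1/m$, with $O(1)$ choices. Third, divide the component of $\delta$ in each factor of $\mathcal A$ by the corresponding $A_i$. Confine the direction of the resulting vector in $\mathcal A\otimes\R\cong\R^n$ to a spherical cap of radius $N^{-\nu}$, with $O(N^{(n-1)\nu})$ choices. All $n$ complex coordinates of this vector have absolute value $\asymp1$, so the cap determines every conjugate of $s$ up to a factor $1+O(N^{-\nu})$. It remains to show that each part contains $O(1)$ integers $x$.

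In a given part, let $x_0$ have the largest absolute value, and define $\beta$ by $N^{m\beta}=|x_0|/(A_1A_2)^{1/2}$. Our choice of $A_1,A_2$ gives $A_1A_2\ll N^{2\alpha}$ and $N^\beta\gg W^{1/n}$, so $\beta\geq\beta_0$. Every $x$ in the part has $|x|\geq|x_0|^{1-1/(2m)}\geq N^{\kappa\beta}$. Hence (C1), (C2) and~\eqref{eq:C3} hold, and the part gives a cluster.

Apply Theorem~\ref{thm:gap}. In case (1) we are done. In case (2) we have $k\alpha<\nu/\gamma=\alpha$, so $k=0$ and $t$ takes $O(1)$ values. Two quadruples with the same $t$ satisfy $s/s'=\rho/\rho'$, so all conjugates of the algebraic integer $ab'-a'b$ are $O(N^{2\alpha-\kappa\beta})$. Since $\kappa\beta\geq5n\beta_0=\frac94\alpha$, this integer is zero. Thus $\rho=\rho'$, as required.
\end{proof}

\section{The total number of integral points}\label{sec:count}

\subsection{Proof of Theorem~\ref{thm:quartic}}
By Lemma~\ref{lemma:large4}, we need only count the solutions of~\eqref{eq:descent} with $Y\leq N^{1/2-\eta}$. The condition $gd\leq N$ says that $dF\leq NY^4$. For a given $Y$, the primitive vector $(X,d)$ lies in one of $\varrho(Y^4)\ll Y^\epsilon$ lattices of determinant $Y^4$.

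Let $B$ be the largest of $d,|L_1|,|L_2|,|L_3|$, and let $B/V$ be the smallest. Any two of these linear forms are independent, so the other two are $\asymp B$, and $dF\asymp B^4/V$. If $V$ lies in a dyadic range, then $B\ll(NV)^{1/4}Y$. Hence $(X,d)$ lies in one of four parallelograms, centred at the origin and of area $O(N^{1/2}Y^2V^{-1/2})$. A centred parallelogram of area $S$ contains $O(1+S/\Delta)$ primitive vectors of a lattice of determinant $\Delta$. So this $Y$ and this range of $V$ contribute
\[\ll Y^\epsilon\big(1+N^{1/2}Y^{-2}V^{-1/2}\big).\]
There are $O(\log N)$ ranges for $V$. For any $T\geq1$, the solutions with $\max\{Y,V\}>T$ therefore number $O(N^{1/2}T^{-1/2}+N^{1/2-\eta/2})$.

Now fix $T$ and $Y\leq T$. The real conditions say that $(X,d)\in N^{1/4}Y\mathcal R_T$, where $\mathcal R_T$ is the bounded region given by $d>0$, $0<dF\leq1$ and $V\leq T$. The remaining conditions say that $(X,d)\in\Omega_p(\ord_pY)$ for every prime $p$, where
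\[\Omega_p(j)\coloneqq\big\{(X,d)\in\Z_p^2\setminus p\Z_p^2:\ord_pd\leq1,\ \ord_pF\in\{4j,4j+1\}\big\}.\]
For large $p$, this condition fails only if $p\mid\gcd(X,d)$ or $p^2$ divides one of the non-zero integers $d,L_1,L_2,L_3$. That happens for $O_T(N^{1/2}/p^2)$ points of the region. We may therefore impose the conditions at the primes up to a fixed bound, and then let this bound tend to infinity. The number of solutions is
\[\Big(Y^2\vol(\mathcal R_T)\prod_p\vol\Omega_p(\ord_pY)+o(1)\Big)N^{1/2}.\]
The substitution $X=td$ shows that $\vol(\mathcal R_T)\to\frac12\int_{f(t)>0}f(t)^{-1/2}\,dt$ as $T\to\infty$. Summing over $Y$, letting $T\to\infty$ and multiplying by $2$, we obtain the asymptotic formula with
\[c_f=\int_{f(t)>0}\frac{dt}{\sqrt{f(t)}}\ \prod_p\sigma_p,\qquad\sigma_p\coloneqq\sum_{j\geq0}p^{2j}\vol\Omega_p(j).\]
Each $\sigma_p$ is positive, since $\Omega_p(0)$ contains all pairs with $p\,\|\,d$ and $p\nmid X$. If the $e_i$ are distinct modulo $p$, then
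\[
\begin{split}
\sigma_p&=1-\frac1{p^2}-\frac4{p^2}\Big(1-\frac1p\Big)+3\Big(1-\frac1p\Big)\Big(1-\frac1{p^2}\Big)\sum_{j\geq1}p^{-2j}\\
&=1-\frac2{p^2}+\frac1{p^3}.
\end{split}
\]
Hence $c_f>0$.

For $f=x^3-x$, the integral equals $4\int_0^1(1-t^4)^{-1/2}\,dt$. The pairs with $d$ even, with $X$ even, and with $Xd$ odd contribute $\frac18$, $\frac14$ and $\frac12$ to $\sigma_2$ respectively. So $\sigma_2=\frac78$, which gives the stated constant. \qed

\subsection{Proof of Theorem~\ref{thm:general}}
We must count the integers $x$ with $f(x)\neq0$ and $|D(x)|\leq N$. By M\"obius inversion, the indicator function of the last condition is
\[\sum_{w^m\mid f(x)}\ \sum_{\substack{e\mid w\\|f(x)|\leq N(w/e)^m}}\mu(e).\]
Restricting to $w\leq W$ changes this sum only if $y(x)>W$ and $|D(x)|\leq N$. The restricted sum is empty unless $|f(x)|\leq NW^m$, so it is always $O(N^\epsilon)$. By Lemma~\ref{lemma:largem}, the restriction introduces an error $O(N^{1/n-1/n^2+\epsilon})$.

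For $B\geq1$, the set of real $x$ with $|f(x)|\leq B$ consists of at most $n$ intervals, of total length $2(B/|f_0|)^{1/n}+O(1)$. Summing the restricted sum over $x$ therefore gives
\[\frac{2N^{1/n}}{|f_0|^{1/n}}\sum_{w\leq W}\frac{\varrho(w^m)}{w^{m(1-1/n)}}\sum_{e\mid w}\frac{\mu(e)}{e^{m/n}}+O(W^{1+\epsilon}).\]
Completing the sum over $w$ costs $O(N^{1/n}W^{1-m/2+\epsilon})=O(1)$ and produces the main term $c_{f,m}N^{1/n}$. Since $W\leq N^{1/n-1/n^2}$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:twists}}
Fix $T\geq1$. By Lemma~\ref{lemma:largem}, the number of $x$ with $|D(x)|\leq N$ and $y(x)>T$ is
\[\ll\sum_{T<y\leq W}\varrho(y^m)\big(N^{1/n}y^{m/n-m}+1\big)+o(N^{1/n})\ll\Big(\frac1T+o(1)\Big)N^{1/n}.\]
Suppose that $D(x)=D(x')$ has absolute value at most $N$, and that $y=y(x)$ and $y'=y(x')$ are at most $T$. Then $(x,x')$ is an integral point of size $O_T(N^{1/n})$ on one of the finitely many curves $y'^mf(x)=y^mf(x')$. By~\cite{BP}, an absolutely irreducible curve of degree at least $2$ has $O(B^{1/2+\epsilon})$ integral points of size at most $B$. So all but $o(N^{1/n})$ of these points lie on linear components that contain at least two integral points.

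Such a component is the graph of an affine map over $\Q$ that permutes the roots of $f$. This map has finite order, so it is either the identity or $x\mapsto q-x$ with $q\in\Z$. In the second case, comparing leading coefficients gives $y=y'$ and $f(q-x)=f(x)$, and there is at most one such $q$. Thus on the integers with $|D(x)|\leq N$ and $y(x)\leq T$, the map $x\mapsto D(x)$ is exactly $w_f$-to-one outside a set of size $o(N^{1/n})$. The result follows from Theorem~\ref{thm:general} on letting $T\to\infty$. \qed

\end{document}
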